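\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}

\DeclareMathOperator{\cf}{cf}
\newcommand{\arrows}{\longrightarrow}
\newcommand{\narrows}{\mathrel{\,\,\not\!\!\longrightarrow}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cat}{{}^\frown}

\begin{document}
\title{Partitioning powers of singular and weakly compact cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Specker proved in 1957 that $\omega^2\arrows(\omega^2,p)^2$ for every natural number $p$, and Chang and Milner later obtained the same for $\omega^\omega$. We study these relations with an uncountable cardinal $\lambda$ in place of $\omega$. For singular $\lambda$ we show that, consistently, no scattered order type $\tau$ of size $\lambda$ satisfies $\tau\arrows(\lambda^2,3)^2$. Hence the instance $\lambda=\aleph_\omega$ of a problem of Erd\H{o}s, Hajnal and Larson is independent of ZFC, and the strong limit hypothesis cannot be removed from their theorem on finite powers, nor from Baumgartner's. We also prove $\lambda^\omega\arrows(\lambda^\omega,p)^2$ for every strong limit cardinal whose cofinality is countable or weakly compact. In particular, a weakly compact cardinal suffices in Larson's theorem on Ramsey cardinals.
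\end{abstract}
\maketitle

\section{Introduction}

For order types $\tau,\varphi$ and a natural number $p$, the relation $\tau\arrows(\varphi,p)^2$ says that every graph on an order of type $\tau$ has an independent set of type $\varphi$ or a clique of size $p$. Two basic results about countable ordinals are these:
\begin{itemize}
\item Specker \cite{Sp} proves that $\omega^2\arrows(\omega^2,p)^2$ for all $p<\omega$.
\item Chang \cite{Ch} proves that $\omega^\omega\arrows(\omega^\omega,3)^2$. Milner extended this to all $p<\omega$, cf.\ \cite{La}.
\end{itemize}
We are concerned with the cardinals which can replace $\omega$ in these statements. For the first one, the problem is posed in \cite{EHL}.

\begin{question}[Erd\H{o}s--Hajnal--Larson]\label{ehl_question}
For which cardinals $\lambda$ does $\lambda^2\arrows(\lambda^2,3)^2$ hold?
\end{question}

Specker's proof works for weakly compact cardinals. Under GCH the relation fails at successor cardinals, by work of Hajnal \cite{Ha} and Baumgartner \cite{Ba}. For singular cardinals, the main results are the following two.

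\begin{theorem}[Baumgartner, \cite{Ba}]\label{baumgartner_thm}
Suppose $\lambda$ is a strong limit cardinal, $\kappa=\cf(\lambda)$ and $p<\omega$. Then $\lambda^2\arrows(\lambda^2,p)^2$ if and only if $\kappa^2\arrows(\kappa^2,p)^2$.
\end{theorem}

\begin{theorem}[Erd\H{o}s--Hajnal--Larson, \cite{EHL}]\label{ehl_thm}
Suppose $\lambda$ is an infinite cardinal which is regular or a strong limit, and $k,\ell$ are positive integers. Then $\lambda^{1+k\ell}\arrows(\lambda^{1+k},\ell+1)^2$.
\end{theorem}

Both leave open the case of a singular cardinal which is not a strong limit. Since the Erd\H{o}s--Dushnik--Miller theorem $\lambda\arrows(\lambda,\omega)^2$ holds for every infinite cardinal \cite{DM}, one might expect the restriction to be removable. Our first result shows that it is not. In fact, no ordinal of size $\lambda$ need suffice to produce an independent copy of $\lambda^2$.

\begin{theorem}\label{negative_thm}
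Suppose $\lambda$ is singular, $\kappa=\cf(\lambda)$ and $\kappa^{<\kappa}=\kappa$. There is a $\kappa$-closed, $\kappa^+$-cc forcing extension in which
\[
\tau\narrows(\lambda^2,3)^2
\]
for every scattered order type $\tau$ of size at most $\lambda$. In particular, this holds there for every ordinal $\tau<\lambda^+$.
\end{theorem}

When $\kappa=\omega$, the arithmetic hypothesis is automatic and the forcing is ccc. The closest earlier construction known to us is that of Shelah and Stanley \cite{SS}, who obtain $\mu\cdot\omega\narrows(\mu\cdot\omega,3)^2$ for regular $\mu>\aleph_1$ by ccc forcing. Lambie-Hanson and Weinert \cite[\S5]{LW} carry such relations over to generalised scattered orders of regular size $\mu$, with goal $\mu^\omega$, by an induction along Hausdorff's hierarchy. We use an induction of this kind as well. At a singular cardinal it brings the goal down to $\lambda^2$, which Theorem \ref{ehl_thm} forbids at a regular one.

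For Chang's theorem, the uncountable analogue known to us is due to Larson \cite{La}: if $\lambda$ is a Ramsey cardinal, then $\lambda^\omega\arrows(\lambda^\omega,p)^2$ for all $p<\omega$. The Ramsey property serves to homogenise tuples of all finite lengths at once. Our second result shows that it is not needed.

\begin{theorem}\label{positive_thm}
Suppose $\lambda$ is a strong limit cardinal and $\cf(\lambda)$ is either $\omega$ or weakly compact. Then $\lambda^\omega\arrows(\lambda^\omega,p)^2$ for all $p<\omega$.
\end{theorem}

This applies to every weakly compact cardinal and, without any assumption beyond ZFC, to $\beth_\omega$.

\begin{corollary}\label{independence_cor}
Let $\lambda=\aleph_\omega$. If ZFC is consistent, each of the following statements is independent of it.
\begin{enumerate}
\item $\lambda^2\arrows(\lambda^2,3)^2$.
\item $\lambda^\omega\arrows(\lambda^\omega,3)^2$.
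\item There is $\alpha<\lambda^+$ such that $\alpha\arrows(\lambda^2,3)^2$.
\end{enumerate}
\end{corollary}

\begin{proof}
Under GCH, (1) holds by Specker's theorem and Theorem \ref{baumgartner_thm}, and (2) holds by Theorem \ref{positive_thm}. Each of them implies (3), which fails in the extension given by Theorem \ref{negative_thm}.
\end{proof}

We do not claim a complete answer to Question \ref{ehl_question}. In particular, we do not know whether the relation can ever hold at a singular cardinal which is not a strong limit.

Section \ref{prelim_section} contains two lemmas about order types. In Section \ref{canon_section} we prove a canonisation lemma for pairs of tuples of arbitrary finite lengths, from which we deduce Theorem \ref{positive_thm} in Section \ref{positive_section}. Section \ref{negative_section} is devoted to Theorem \ref{negative_thm}, and Section \ref{question_section} to questions.

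\subsection{Notation}
Powers occurring as order types are ordinal powers. The expressions $2^\mu$ and $\kappa^{<\kappa}$ refer to cardinal arithmetic. A linear order is \emph{scattered} if it contains no copy of the rationals.

For a set $H$ of ordinals, we identify $[H]^n$ with the set of increasing $n$-tuples from $H$, with coordinates $0,\dots,n-1$, and we order it lexicographically. If the order type of $H$ is an infinite cardinal $\lambda$, then $[H]^n$ has type $\lambda^n$. Tuples of different lengths are ordered by their length. So, if each $H_n$ has type $\lambda$, then $\bigcup_{n\geqslant1}[H_n]^n$ has type $\lambda^\omega$. A subset of this union has type $\lambda^\omega$ exactly when, for every $k<\omega$, it meets some $[H_n]^n$ in type at least $\lambda^k$.

For finite sequences $x$ and $y$, we write $x\sqsubseteq y$ if $x$ is an initial segment of $y$, and $x\perp y$ if neither is an initial segment of the other. A forcing is \emph{$\kappa$-closed} if decreasing sequences of length less than $\kappa$ have lower bounds.

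\section{Preliminaries}\label{prelim_section}

\begin{definition}
Suppose $\kappa$ is an infinite regular cardinal and $D\subseteq n<\omega$. A nonempty set $Y\subseteq[\kappa]^n$ is \emph{free on $D$} if, for all $s\in Y$ and $i<n$, the set
\[
\{t(i): t\in Y\text{ and }t\restriction i=s\restriction i\}
\]
has size $\kappa$ when $i\in D$ and size $1$ when $i\notin D$.
\end{definition}

We use the same term for tuples from any set of ordinals of type $\kappa$. A set which is free on $D$ has type $\kappa^{|D|}$. The following converse is standard.

\begin{lemma}\label{free_lemma}
Suppose $\kappa$ is infinite and regular, and $Y\subseteq[\kappa]^n$ has type at least $\kappa^k$. Then $Y$ has a subset which is free on a set of size $k$.
\end{lemma}

\begin{proof}
We use induction on $n$. The cases $n=0$ and $k=0$ are trivial. For $\xi<\kappa$, let $Y_\xi=\{s:\langle\xi\rangle\cat s\in Y\}$. If some $Y_\xi$ has type at least $\kappa^k$, apply the induction hypothesis to it.

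Otherwise, by regularity, the part of $Y$ with first coordinate below any given bound has type less than $\kappa^k$. Also, a sum of length $\kappa$ of ordinals less than $\kappa^{k-1}$ is at most $\kappa^{k-1}$. Therefore $Y_\xi$ has type at least $\kappa^{k-1}$ for $\kappa$ many $\xi$. Each of these $Y_\xi$ has a subset which is free on a set of size $k-1$, and this set of coordinates is the same for $\kappa$ many of them. Putting these subsets together, with their first coordinates restored, gives the result.
\end{proof}

For the second lemma, let $\lambda$ be singular and let $T={}^{<\omega}\lambda$. For $v\in T$, put $T_v=\{x\in T:v\sqsubseteq x\}$.

\begin{definition}
A set $X\subseteq T$ is \emph{broad at $u\in T$} if there are at least $\cf(\lambda)$ many immediate successors $v$ of $u$ with $|X\cap T_v|=\lambda$. It is \emph{broad} if it is broad at some $u$.
\end{definition}

\begin{lemma}\label{tree_lemma}
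Suppose $\lambda$ is singular and $P$ is a scattered order of size at most $\lambda$. There is an injection $e:P\to T$ such that $e[Y]$ is broad for every $Y\subseteq P$ of type $\lambda^2$.
\end{lemma}

\begin{proof}
Call an order \emph{good} if it admits such an injection. Orders with at most one point are good.

We first show that a lexicographic sum $P=\sum_{i\in I}P_i$ of good orders is good whenever $|I|<\lambda$. Let $e_i$ witness that $P_i$ is good, fix an injection $g:I\to\lambda$, and put $e(x)=\langle g(i)\rangle\cat e_i(x)$ for $x\in P_i$. Let $Y\subseteq P$ have type $\lambda^2$. If some $Y\cap P_i$ has type $\lambda^2$, then $e[Y]$ is broad by the choice of $e_i$.

Suppose not. Every nonempty final segment of $Y$ has type $\lambda^2$, so the nonempty sets $Y\cap P_i$ are bounded intervals of $Y$. Those of size $\lambda$ occur cofinally in $Y$. Indeed, otherwise a final segment of $Y$ would be a sum of some length $\delta<\lambda$ of ordinals less than $\lambda$, and its type would be at most $\lambda\cdot\delta<\lambda^2$. As $\cf(\lambda^2)=\cf(\lambda)$, at least $\cf(\lambda)$ many of these intervals have size $\lambda$. So $e[Y]$ is broad at the empty sequence.

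Next, a well-ordered or anti-well-ordered sum of good orders of any length $\delta<\lambda^+$ is good. This follows by induction on $\delta$. For $\delta>1$, such a sum can be regrouped as a sum of shorter ones, with $2$ terms if $\delta$ is a successor and $\cf(\delta)$ terms if it is a limit. In the latter case $\cf(\delta)<\lambda$, because $\lambda$ is singular.

By Hausdorff's theorem \cite{Hd}, every nonempty scattered order is obtained from singletons by iterating well-ordered and anti-well-ordered sums. If the order has size at most $\lambda$, all these sums have length less than $\lambda^+$, so the order is good.
\end{proof}

\section{Canonising pairs of tuples}\label{canon_section}

In this section $\lambda$ is either weakly compact or a singular strong limit, and $\kappa=\cf(\lambda)$. Instead of looking for one set which is homogeneous for tuples of every length, we assign a separate set to each length. The following conventions let us treat both kinds of cardinal together.

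\begin{itemize}
\item If $\lambda$ is weakly compact, a \emph{large} set is an unbounded subset of $\lambda$, and a \emph{separator} is a club in $\lambda$. Every ordinal has the \emph{label} $0$. We put $\nu=\aleph_0$.
\item If $\lambda$ is singular, fix a continuous increasing sequence of cardinals $\langle\gamma_\xi:\xi<\kappa\rangle$, cofinal in $\lambda$, such that $\gamma_0=\kappa$ and $\gamma_{\xi+1}$ is regular and greater than $2^{\gamma_\xi}$. The elements of $B_\xi=\gamma_{\xi+1}\setminus\gamma_\xi$ have the \emph{label} $\xi$. A set $H\subseteq\lambda\setminus\kappa$ is \emph{large} if $|H\cap B_\xi|=\gamma_{\xi+1}$ for all $\xi<\kappa$. The only \emph{separator} is $\{\gamma_\xi:\xi<\kappa\}$. We put $\nu=\kappa$.
\end{itemize}

In both cases there are at most $\nu$ labels, and a countable intersection of separators is a separator. Given a separator $E$, a set or increasing sequence of ordinals is \emph{$E$-sparse} if, for any two of its entries $\alpha<\beta$, there is $\gamma\in E$ with $\alpha<\gamma\leqslant\beta$.

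The next lemma is the usual end-homogenisation step. For singular $\lambda$ it is the one used in the canonisation lemma of Erd\H{o}s, Hajnal and Rado \cite{EHR}.

\begin{lemma}\label{step_lemma}
Suppose $K$ is large and $d_i:[\lambda]^{<\omega}\to2$ for $i<\nu$. There are a large $H\subseteq K$ and a separator $E$ such that
\[
d_i(a\cat\langle\beta\rangle)=d_i(a\cat\langle\beta'\rangle)
\]
whenever $i<\nu$, the ordinals $\beta,\beta'\in H$ have the same label, and both sequences are increasing and $E$-sparse.
\end{lemma}

\begin{proof}
For $\gamma\leqslant\beta<\lambda$, let $g_{\beta,\gamma}$ be the function on $\nu\times[\gamma]^{<\omega}$ given by $g_{\beta,\gamma}(i,a)=d_i(a\cat\langle\beta\rangle)$.

Suppose $\lambda$ is singular. For $\beta\in B_\xi$, there are at most $2^{\gamma_\xi}$ possibilities for $g_{\beta,\gamma_\xi}$. Choose a subset of $K\cap B_\xi$ of size $\gamma_{\xi+1}$ on which only one of them occurs, and let $H$ be the union of these subsets.

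Suppose $\lambda$ is weakly compact. The functions $g_{\beta,\gamma}$ with $\beta\in K$, ordered by inclusion, form a tree of height $\lambda$ with levels of size less than $\lambda$. Let $g$ be the union of a cofinal branch. Recursively choose a continuous increasing sequence $\langle\delta_\eta:\eta<\lambda\rangle$ and $\beta_\eta\in K$ such that $\delta_\eta\leqslant\beta_\eta<\delta_{\eta+1}$ and $g_{\beta_\eta,\delta_\eta}\subseteq g$. Put $H=\{\beta_\eta:\eta<\lambda\}$ and $E=\{\delta_\eta:\eta<\lambda\}$. If $a\cat\langle\beta_\eta\rangle$ is $E$-sparse, then all entries of $a$ are below $\delta_\eta$, and hence $d_i(a\cat\langle\beta_\eta\rangle)=g(i,a)$.
\end{proof}

For $1\leqslant n<m<\omega$, an \emph{$(n,m)$-pattern} is a sequence consisting of $n$ zeros and $m$ ones. If $s\in[\lambda]^n$ and $t\in[\lambda]^m$ are disjoint, the \emph{pattern of $(s,t)$} is obtained by listing $s\cup t$ increasingly and writing $0$ for the entries of $s$ and $1$ for those of $t$.

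\begin{lemma}\label{canon_lemma}
Let $G$ be a graph on $\bigcup_{n\geqslant1}[\lambda]^n$. There are large sets $H_n$, for $n\geqslant1$, and a separator $E$ with the following property. Suppose that $n<m$, that $s\in[H_n]^n$ and $t\in[H_m]^m$ are disjoint, and that $s\cup t$ is $E$-sparse. Then whether $s$ and $t$ are adjacent depends only on the pattern of $(s,t)$ and the sequence of labels of $s\cup t$.
\end{lemma}

\begin{proof}
We begin with arbitrary large sets $H_n$ and a separator $E$, and shrink them repeatedly without changing their names. We may shrink $E$ countably many times, but we must shrink each $H_n$ only finitely many times.

Let $u$ be an $(n,m)$-pattern. An increasing sequence $a$ of length $n+m$ \emph{fits} $u$ if it is $E$-sparse, $a(i)\in H_n$ when $u(i)=0$, and $a(i)\in H_m$ when $u(i)=1$. Such an $a$ determines a pair $(s,t)$ with pattern $u$. Let $c_u(a)$ be $1$ if this pair is an edge and $0$ otherwise.

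For $j\leqslant n+m$, say that $u$ is \emph{settled from $j$} if, for $a$ fitting $u$, the value $c_u(a)$ depends only on $a\restriction j$ and the labels of the remaining entries. This property is preserved when the sets and the separator are shrunk. Every pattern is settled from its length, and we need every pattern to be settled from $0$.

\begin{claim}\label{move_claim}
Let $\mathcal U$ be a countable set of pairs $(u,j)$ such that $u$ is settled from $j+1$. Suppose that coordinate $j$ of $u$ refers to the same set $H_r$ for all $(u,j)\in\mathcal U$. By shrinking only $H_r$ and $E$, once each, we can ensure that $u$ is settled from $j$ for all $(u,j)\in\mathcal U$.
\end{claim}

\begin{proof}
Let $(u,j)\in\mathcal U$ and let $\vec\xi$ be a sequence of labels for the coordinates after $j$. For $a$ of length $j+1$, consider the extensions of $a$ which fit $u$ and whose further labels are $\vec\xi$. If there are any, let $d_{u,j,\vec\xi}(a)$ be the common value of $c_u$ on them. In all other cases let $d_{u,j,\vec\xi}(a)=0$.

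This defines at most $\nu$ functions. Apply Lemma \ref{step_lemma} to them and to $H_r$, replace $H_r$ by the resulting large set, and intersect $E$ with the resulting separator. If $a$ and $a'$ now fit $u$, agree below $j$ and have the same labels, with $\vec\xi$ those after $j$, then
\[
c_u(a)=d_{u,j,\vec\xi}\big(a\restriction(j+1)\big)=d_{u,j,\vec\xi}\big(a'\restriction(j+1)\big)=c_u(a').\qedhere
\]
\end{proof}

We proceed in stages $n=1,2,\dots$. At stage $n$ we deal with the $(n,m)$-patterns for all $m>n$. For each such $u$ we keep a number $j(u)$, initially its length, such that $u$ is settled from $j(u)$. There are two operations.
\begin{enumerate}
\item For each $m>n$, do the following $m$ times. Take the $(n,m)$-patterns $u$ with $j(u)>0$ and $u(j(u)-1)=1$. Apply Claim \ref{move_claim} to the pairs $(u,j(u)-1)$, shrinking $H_m$, and lower each of these $j(u)$ by one.
\item Take the patterns $u$ of this stage, for all $m$ together, with $j(u)>0$ and $u(j(u)-1)=0$. Apply Claim \ref{move_claim} once to the pairs $(u,j(u)-1)$, shrinking $H_n$, and lower each of these $j(u)$ by one.
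\end{enumerate}
Operation (1) moves every $j(u)$ down past a whole run of ones, and operation (2) then moves it past the next zero. Every pattern of this stage has exactly $n$ zeros, however long it is. So, after performing (1) and (2) alternately $n$ times each, and then (1) once more, we have $j(u)=0$ for all of them.

During stage $n$, the set $H_n$ is shrunk $n$ times, the set $H_m$ for $m>n$ is shrunk at most $m(n+1)$ times, and the sets $H_m$ for $m<n$ are untouched. Thus each $H_m$ changes only finitely often in the whole construction, and its final value is large. Let $E$ be the intersection of the countably many separators which have occurred.
\end{proof}

\section{Extending the theorem of Chang and Milner}\label{positive_section}

\begin{proof}[Proof of Theorem \ref{positive_thm}]
The case $\lambda=\omega$ is the Chang--Milner theorem, so assume $\lambda$ is uncountable. Let $G$ be a graph on $\lambda^\omega$ with no clique of size $p$, where $p\geqslant2$. By Theorem \ref{ehl_thm}, every final segment of $\lambda^\omega$ contains a bounded independent set of type $\lambda^n$, for each $n$. Choose such sets $I_1<I_2<\cdots$, with $I_n$ of type $\lambda^n$. Restricting to their union, we may assume that $G$ is a graph on $\bigcup_{n\geqslant1}[\lambda]^n$ and that every $[\lambda]^n$ is independent. Let $H_n$ and $E$ be as in Lemma \ref{canon_lemma}.

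\smallskip
\textbf{Case 1: $\lambda$ is weakly compact.}
Choose pairwise disjoint infinite sets $S_n\subseteq H_n$ whose union $S$ is $E$-sparse and has type $\omega$. Then $\bigcup_n[S_n]^n$ has type $\omega^\omega$, so it has an independent subset $X$ of type $\omega^\omega$ by the Chang--Milner theorem. By Lemma \ref{free_lemma}, there are an infinite $M\subseteq\omega$ and sets $X_n\subseteq X\cap[S_n]^n$, for $n\in M$, such that $X_n$ is free on a nonempty set $D_n$ and the numbers $|D_n|$ are unbounded.

For $n\in M$, cut each $n$-tuple immediately before every coordinate in $D_n$. We call the part before the first cut its \emph{root}, and the other parts its \emph{pieces}. All members of $X_n$ have the same root $r_n$, which may be empty.

We build sets $Z_n\subseteq[H_n]^n$, for $n\in M$, by a simultaneous recursion of length $\lambda$. We start with $r_n$ as the only partial tuple for $n$. At each step we take some $n\in M$ and a partial tuple for $n$ of length less than $n$, and we create a new partial tuple by appending its next piece. This piece is chosen from $H_n$, above $S$ and all ordinals used earlier, so that the set of all ordinals used remains $E$-sparse. This is possible as $\lambda$ is regular and uncountable. By bookkeeping, we arrange that every partial tuple of length less than $n$ is extended at $\lambda$ many steps. Let $Z_n$ be the set of completed tuples for $n$. It is free on $D_n$, and so has type $\lambda^{|D_n|}$. Hence $Z=\bigcup_{n\in M}Z_n$ has type $\lambda^\omega$.

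Let $s\in Z_n$ and $t\in Z_m$, where $n<m$. The set $s\cup t$ is $E$-sparse. It consists of $r_n\cup r_m$, followed by the pieces of $s$ and $t$ in some order, each lying entirely above the previous one. By the freeness of $X_n$ and $X_m$, we can choose $s'\in X_n$ and $t'\in X_m$ piece by piece in that same order, each piece lying above both roots and all pieces chosen before it. Then $(s',t')$ has the same pattern as $(s,t)$. Since $s'$ and $t'$ are not adjacent, neither are $s$ and $t$. So $Z$ is independent.

\smallskip
\textbf{Case 2: $\lambda$ is singular.}
Let $\kappa=\cf(\lambda)$. Partition $\kappa$ into sets $N_n$, for $n\geqslant1$, each of size $\kappa$. Let $S_n$ consist of one point of $H_n\cap B_\xi$ for each $\xi\in N_n$. Then $\bigcup_n[S_n]^n$ has type $\kappa^\omega$. By the Chang--Milner theorem or by Case 1, it has an independent subset $X$ of type $\kappa^\omega$.

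Let $Z_n$ be the set of $s\in[H_n]^n$ which have the same sequence of labels as some member of $X\cap[S_n]^n$, and let $Z=\bigcup_nZ_n$. If $s\in Z_n$, $t\in Z_m$ and $n<m$, then all entries of $s$ and $t$ have different labels. So $s\cup t$ is $E$-sparse, and $(s,t)$ has the same pattern and labels as a pair from $X$. It follows that $Z$ is independent.

Finally, let $k<\omega$. By Lemma \ref{free_lemma}, some $X\cap[S_n]^n$ has a subset $Y$ which is free on a set $D$ of size $k$. Consider the members of $Z_n$ whose labels are those of a member of $Y$. Any of their initial segments with length in $D$ can be continued with $\kappa$ many labels $\xi$, and with any point of $H_n\cap B_\xi$ for such a label. As $H_n$ is large, this gives $\lambda$ many continuations. Hence $Z_n$ has type at least $\lambda^k$, and $Z$ has type $\lambda^\omega$.
\end{proof}

\section{A negative partition relation at singular cardinals}\label{negative_section}

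Fix a singular cardinal $\lambda$ such that $\kappa=\cf(\lambda)$ satisfies $\kappa^{<\kappa}=\kappa$, and let $T={}^{<\omega}\lambda$. In view of Lemma \ref{tree_lemma}, our task is to add a triangle-free graph on $T$ with no broad independent set. Neighbourhoods in such a graph are independent, so they must not be broad. We ensure this by making each vertex $x$ promise to have fewer than $\lambda$ neighbours in $T_v$ whenever $x\perp v$.

Fix $h:T\to\kappa$ such that $|\{x\in T:h(x)\leqslant\xi\}|<\lambda$ for every $\xi<\kappa$.

\begin{definition}\label{forcing_def}
The conditions of $\PP$ are the triples $q=(A_q,G_q,b_q)$ such that:
\begin{enumerate}
\item $A_q\subseteq T$ is closed under initial segments, and $|A_q|<\kappa$;
\item $G_q$ is a triangle-free graph on $A_q$, and $x\perp y$ whenever $\{x,y\}\in G_q$;
\item $b_q$ maps $\{(x,v)\in A_q\times A_q:x\perp v\}$ into $\kappa$, and $b_q(x,v)\geqslant h(x)$;
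\item if $\{x,y\}\in G_q$, $v\sqsubseteq y$ and $x\perp v$, then $h(y)\leqslant b_q(x,v)$.
\end{enumerate}
We let $q\leqslant r$ if $A_q\supseteq A_r$, $G_q\cap[A_r]^2=G_r$ and $b_q\supseteq b_r$.
\end{definition}

Suppose a triple satisfies (1) and (2), and that its third component is only partially defined but satisfies (3) and (4) wherever it is defined. Then the triple can be \emph{completed} to a condition, by using the supremum of $h$ on its first component for all missing values. This supremum is below $\kappa$ by regularity. In particular, any element of $T$ can be added to any condition.

\begin{lemma}\label{cc_lemma}
$\PP$ is $\kappa$-closed and $\kappa^+$-cc.
\end{lemma}

\begin{proof}
The coordinatewise union of a decreasing sequence of length less than $\kappa$ is a lower bound.

Given $\kappa^+$ many conditions, use $\kappa^{<\kappa}=\kappa$ to find $\kappa^+$ many whose first components form a $\Delta$-system with root $R$ and which have the same restriction to $R$. Consider the coordinatewise union of two of these. It has no edge between the two parts outside $R$, so it is triangle-free. Any instance of (4) lies within one of the two conditions, since their first components are closed under initial segments. Completing the union gives a common extension.
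\end{proof}

Thus $\PP$ preserves cardinals and cofinalities. Let $\dot G$ name the union of the graphs $G_q$ for $q$ in the generic filter. It is forced to be a triangle-free graph on $T$.

\begin{lemma}\label{generic_lemma}
$\PP$ forces that $\dot G$ has no broad independent set.
\end{lemma}

\begin{proof}
Suppose towards a contradiction that $q_*$ forces $\dot X$ to be independent and broad at $u\in T$. Then $\lambda$ many elements of $T_u$ are forced into $\dot X$ by some extension of $q_*$. So we can find $\xi_0<\kappa$, distinct $x_i\in T_u$ and conditions $q_i\leqslant q_*$, for $i<\kappa^+$, such that
\[
h(x_i)=\xi_0,\qquad x_i\in A_{q_i},\qquad q_i\Vdash x_i\in\dot X.
\]
Thinning out, we may assume that the sets $A_{q_i}$ form a $\Delta$-system with root $R$, that no $x_i$ lies in $R$, and that all $q_i$ have the same restriction $r$ to $R$. Note that $R$ is closed under initial segments, that $r$ is a condition, and that $r\leqslant q_*$.

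Since $|R|<\kappa$ and $r$ forces $\dot X$ to be broad at $u$, there are $q\leqslant r$ and an immediate successor $v\in A_q\setminus R$ of $u$ such that $q\Vdash|\dot X\cap T_v|=\lambda$. Let
\[
\xi=\sup\big(\{\xi_0\}\cup\{b_q(y,v):y\in R\text{ and }y\perp v\}\big).
\]
Then $\xi<\kappa$. By the choice of $h$, after extending $q$ we may assume that there is $z\in A_q\cap T_v$ such that $h(z)>\xi$ and $q\Vdash z\in\dot X$.

No element of $R$ extends $v$, since $v\notin R$. In particular $z\notin R$. Moreover, $z$ has no $G_q$-neighbour $y\in R$. Indeed, if $y\sqsubseteq v$, then $y\sqsubseteq z$ and an edge is excluded by (2). If $y\perp v$, then $h(z)>b_q(y,v)$ and an edge is excluded by (4).

As $|A_q|<\kappa$, we can choose $i<\kappa^+$ with $A_{q_i}\cap A_q=R$. Write $x=x_i$, and consider
\[
\big(A_{q_i}\cup A_q,\ \ G_{q_i}\cup G_q\cup\{\{x,z\}\},\ \ b_{q_i}\cup b_q\big).
\]
We check that this triple can be completed to a condition. We have $x\notin A_q$ and $z\notin A_{q_i}$, and both sets are closed under initial segments, so $x\perp z$. A triangle would have to use the new edge, and its third vertex would be a neighbour of $z$ in $R$. So there is none.

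It remains to verify (4) for the new edge, in both directions, at the pairs where a bound is already defined.
\begin{itemize}
\item Suppose $v'\sqsubseteq z$ and a bound is defined at $(x,v')$. Then $v'\in A_{q_i}\cap A_q=R$. As $v'$ does not extend $v$, we get $v'\sqsubseteq u\sqsubseteq x$. This contradicts $x\perp v'$, so there is no such pair.
\item Suppose $v'\sqsubseteq x$ and a bound is defined at $(z,v')$. By (3), we have $b_q(z,v')\geqslant h(z)>\xi_0=h(x)$, as required.
\end{itemize}
The completed condition extends both $q_i$ and $q$. It forces that $x$ and $z$ are adjacent members of $\dot X$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{negative_thm}]
Work in a generic extension by $\PP$. By Lemma \ref{cc_lemma}, $\lambda$ is still a singular cardinal of cofinality $\kappa$. Let $P$ be a scattered order of size at most $\lambda$, and apply Lemma \ref{tree_lemma} in the extension to obtain $e:P\to T$. Join two points of $P$ if their images are adjacent in the generic graph. The resulting graph is triangle-free. If $Y\subseteq P$ has type $\lambda^2$, then $e[Y]$ is broad, so $Y$ contains an edge by Lemma \ref{generic_lemma}.
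\end{proof}

Since $\lambda^+\arrows(\lambda^+,\omega)^2$, the bound on the size of $\tau$ is optimal.

\begin{corollary}
Suppose $\lambda$ is a singular cardinal of countable cofinality. If $\lambda$ is a strong limit, the least ordinal $\alpha$ with $\alpha\arrows(\lambda^2,3)^2$ is $\lambda^2$. In any case, there is a ccc forcing extension in which it is $\lambda^+$.
\end{corollary}

\section{Questions}\label{question_section}

We have shown that the strong limit hypothesis cannot be dropped. It may even be necessary in every model.

\begin{question}
Is it consistent that $\lambda^2\arrows(\lambda^2,3)^2$ for a singular cardinal $\lambda$ which is not a strong limit? What happens for $\lambda=\aleph_\omega$ under Martin's Axiom with $2^{\aleph_0}>\aleph_\omega$?
\end{question}

The proof of Lemma \ref{generic_lemma} relies on the conditions having size less than $\cf(\lambda)$. For $\aleph_\omega$, it therefore does not adapt directly to countably closed forcing.

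\begin{question}
Does CH imply $\aleph_\omega^2\arrows(\aleph_\omega^2,3)^2$?
\end{question}

Our last question concerns a converse to Theorem \ref{positive_thm}.

\begin{question}
Suppose $\lambda$ is strongly inaccessible and $\lambda^\omega\arrows(\lambda^\omega,3)^2$. Must $\lambda$ be weakly compact?
\end{question}

\end{document}
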